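# Moderate deviations and resource resonance for coherent target states

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the conversion of $n$ copies of a quantum state into copies of another by Gibbs-preserving channels, with an error that vanishes as $n$ grows. The optimal finite-size correction to the rate has been known when the target commutes with its Gibbs state. We prove an achievability bound for arbitrary finite-dimensional states, in which coherence enters through a single parameter. The bound is optimal whenever the input is at least as coherent as the target, as measured by a family of normalised quantum Fisher informations. It is also optimal for incoherent inputs and pure targets, where the classical formula fails. For arbitrary states we obtain a necessary and sufficient condition for resource resonance, the absence of second-order losses. We also determine the moderate deviation expansion for infidelity approaching one, which confirms the thermodynamic case of a conjecture of Chubb, Tomamichel and Korzekwa.

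## I. Introduction

A resource theory ranks states by what can be made from them with a restricted set of operations. With an unlimited supply of copies this ranking is often described by a single number. In thermodynamics that number is the free energy, and the ratio of two free energies is the rate at which Gibbs-preserving channels convert one state into another [1].

With finitely many copies the free energy fluctuates, and part of the resource is lost. Chubb, Tomamichel and Korzekwa quantified this loss for energy-incoherent states, at constant error [2], building on Ref. [3], and then in the moderate deviation regime of vanishing error [4]. They found that the leading loss disappears when input and target have the same fluctuations per unit of free energy. This effect is called resource resonance [5]. Lipka-Bartosik *et al.* later allowed the input to be coherent [6].

All of these results need an incoherent target, because they construct the channel from a majorisation relation or from Blackwell's theorem. Neither tool applies to a coherent target. Second-order rates for such targets are still listed as open in the recent works that settle the first-order rate under thermal operations [7, 8].

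Here we treat coherent targets under Gibbs-preserving channels. We first construct a channel that produces the target exactly and correlates the two free energies strongly, while ignoring the Gibbs state. We then restore Gibbs preservation with a filter that costs only a moderate deviation tail. This extends the expansion of Ref. [4] to a class of states that includes an open set of fully coherent pairs. We also show that the expansion does not hold for all pairs. Although Gibbs-preserving channels create coherence at no cost to first order, they must pay for it at second order.

Section II fixes the setting and Sec. III states the results. Section IV develops the tools, Sec. V contains the proofs, and Sec. VI lists what remains open. One lemma is proved in the Appendix.

## II. Setting the scene

### A. Interconversion with and without coherence

Table I places our results among earlier ones. For coherent targets, the hypothesis-testing method of Ref. [6] bounds the rate only from above. A lower bound follows by distilling the input and then preparing the target, using the moderate deviation expansions of Ref. [9]. The losses of these two steps add, so that protocol is never resonant. Above the asymptotic rate, Berta and Yao found the strong converse exponent for arbitrary states [10].

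| | Both incoherent | Incoherent target | Arbitrary target |
|---|---|---|---|
| First order | [1] | [1] | [1] |
| Moderate deviations | [4] | [6] | Theorems 1, 2, 4 |
| Resonance condition | [2–5] | [6] | Theorem 3 |

*Table I. Conversion rates under Gibbs-preserving channels.*

### B. Approximate conversion of many copies

For $i=1,2$, let $\rho_i$ and $\gamma_i>0$ be states on a finite-dimensional system $S_i$. We call $\rho_i$ *incoherent* if it commutes with $\gamma_i$. The optimal rate $R_n(\epsilon)$ is the largest $m/n$ for which some channel satisfies

$$\mathcal E(\gamma_1^{\otimes n})=\gamma_2^{\otimes m},\qquad F\big(\mathcal E(\rho_1^{\otimes n}),\rho_2^{\otimes m}\big)\ge1-\epsilon, \tag{1}$$

where $F(\rho,\sigma)=\|\sqrt\rho\sqrt\sigma\|_1^2$. Every smaller $m$ is then feasible, by discarding copies. For incoherent states this is the thermodynamic direction of Ref. [4].

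A sequence $t_n$ is *moderate* if $t_n\to0$ and $\sqrt n\,t_n\to\infty$. The symbols $\simeq$ and $\lesssim$ denote relations that hold up to $o(t_n)$. We write $\{A\le x\}$ for a spectral projector. The vector $\psi_i$ purifies $\rho_i$ on a reference $\bar S_i$ of dimension $\operatorname{rank}\rho_i$.

### C. Fluctuations and their coherent part

For a pair $(\rho,\gamma)$, with $\ln\rho$ set to zero on $\ker\rho$, define

$$D=\operatorname{Tr}\rho(\ln\rho-\ln\gamma),\qquad X=\ln\rho-\ln\gamma-D,\qquad V=\operatorname{Tr}\rho X^2 .$$

We assume $V_1,V_2>0$ throughout, and put

$$R_\infty=D_1/D_2,\qquad v_1=V_1,\qquad v_2=R_\infty V_2,\qquad \nu=v_1/v_2 .$$

Thus $\nu$ is the irreversibility parameter of Ref. [4].

Let $p_a$ be the eigenvalues of $\rho$, and take matrix elements in its eigenbasis. For $0<s<1$ and any operator $Y$, set

$$C_s(\rho,Y)=\min_{Y=Y_0+Y_1}\left[\frac{\operatorname{Tr}\rho Y_0^\dagger Y_0}{1-s}+\frac{\operatorname{Tr}\rho Y_1Y_1^\dagger}{s}\right]=\sum_{a,b}\frac{p_ap_b\,|Y_{ab}|^2}{(1-s)p_a+sp_b}. \tag{2}$$

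Terms with $p_a=p_b=0$ are omitted. The function $\sqrt{C_s}$ is a seminorm, and $C_s(\rho,Y)\le\operatorname{Tr}\rho Y^2$ for Hermitian $Y$. The coherent part of the variance is

$$I_s=V-C_s(\rho,X)=s(1-s)\sum_{a,b}\frac{(p_a-p_b)^2\,|(\ln\gamma)_{ab}|^2}{(1-s)p_a+sp_b}.$$

It vanishes for incoherent states and equals $V$ for pure states. The usual quantum Fisher information for the generator $\ln\gamma$ is $4I_{1/2}$. Yamaguchi and Tajima showed that a one-parameter family of this kind governs conversion in the resource theory of asymmetry [11].

**Definition (Coherence parameter).** Let $\kappa$ be the maximum of $\operatorname{Re}\operatorname{Tr}(\rho_1X_1Y)/\sqrt{V_1}$ over Hermitian $Y$ such that

$$\operatorname{Tr}\rho_1Y^2\le1,\qquad C_s(\rho_1,Y)\le C_s(\rho_2,X_2)/V_2\quad\text{for all }s .$$

By the Cauchy–Schwarz inequality and its equality case, $0\le\kappa\le1$ and

$$\kappa=1\iff I_{s,1}/V_1\ge I_{s,2}/V_2\quad\text{for all }s\in(0,1). \tag{3}$$

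For an incoherent input it suffices to take $Y$ diagonal. Since $C_s(\rho_2,X_2)$ is convex in $s$ and symmetric about $1/2$, we then have $\kappa^2=1-I_{1/2,2}/V_2$.

## III. Interconversion rates for coherent targets

The first two theorems concern vanishing error. The third characterises resonance, and the fourth concerns error tending to one.

**Theorem 1 (Direct regime).** *For all states, every moderate sequence, and $\epsilon_n=e^{-nt_n^2}$,*

$$R_\infty-\frac{\sqrt{2V_1}}{D_2}\sqrt{1+\frac1\nu-\frac{2\kappa}{\sqrt\nu}}\;t_n\ \lesssim\ R_n(\epsilon_n)\ \lesssim\ R_\infty-\frac{\sqrt{2V_1}}{D_2}\left|1-\frac1{\sqrt\nu}\right|t_n .$$

*In particular, the right-hand side is the exact expansion whenever condition (3) holds.*

**Theorem 2 (Cost of creating coherence).** *Let $\rho_1$ be incoherent and $\epsilon_n=e^{-nt_n^2}$.*

*(a) If $\rho_2$ is pure, then $\kappa=0$ and the lower bound of Theorem 1 is exact:*

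$$R_n(\epsilon_n)\simeq R_\infty-\frac{\sqrt{2V_1}}{D_2}\sqrt{1+1/\nu}\;t_n .$$

*(b) For any $\rho_2$, with skew information $J_2=\frac12\|[\sqrt{\rho_2},\ln\gamma_2]\|_2^2$,*

$$R_n(\epsilon_n)\lesssim R_\infty-\frac{\sqrt{2v_1}-\sqrt{2v_2-R_\infty J_2}}{D_2}\;t_n .$$

**Theorem 3 (Resonance).** *For all states, the following are equivalent.*

*(i) $R_n(\epsilon)\ge R_\infty-o(n^{-1/2})$ for every fixed $\epsilon\in(0,1)$.*

*(ii) $V_1/D_1=V_2/D_2$, and $I_{s,1}/D_1\ge I_{s,2}/D_2$ for all $s\in(0,1)$.*

*When they hold, $R_n(e^{-nt_n^2})\simeq R_\infty$ for every moderate sequence.*

**Theorem 4 (Converse regime).** *For all states and every moderate sequence,*

$$R_n(1-e^{-nt_n^2})\simeq R_\infty+\frac{\sqrt{2V_1}}{D_2}\sqrt{1+1/\nu}\;t_n .$$

For incoherent states, Theorem 4 is the thermodynamic formula conjectured in Appendix A of Ref. [4]. It is the moderate deviation counterpart of Ref. [10].

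**Remark 1.** Condition (3) holds for every incoherent target, which recovers the infidelity version of Theorem 2 of Ref. [4]. It also holds for every pure input. For full-rank states, $I_s/s(1-s)$ is jointly continuous in the states and in $s\in[0,1]$, so (3) holds on a non-empty open set of pairs that are both coherent. For every pair, the lower bound strictly improves on distillation followed by preparation, which has $1+1/\sqrt\nu$ in place of the square root.

**Remark 2.** Every coherent pair $(\rho,\gamma)$ has a classical counterpart with the same $D$ and $V$, given by its Nussbaum–Szkoła distributions [12]. By Theorem 3, conversion into this counterpart is always resonant, and conversion back never is. The Fuchs–van de Graaf inequalities show that Theorem 3 also holds for trace distance. Hence the second-order rates of Ref. [6] do not extend to all targets.

## IV. Toolkit

### A. A likelihood observable

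On $n$ systems of dimension $d$ there is a permutation-invariant *universal state* $\omega_n$ [13]. It commutes with every permutation-invariant operator, and every permutation-invariant state is at most $c_n\omega_n$, where $c_n=(n+1)^{d^2-1}$. Following Hayashi's approach to hypothesis testing [13], we use the observables

$$L=\ln\omega_n-\ln\gamma^{\otimes n},\qquad \xi=\ln\omega_n-\ln\rho^{\otimes n}.$$

**Lemma 5.** *(a) $\operatorname{Tr}\gamma^{\otimes n}\{L>x\}\le e^{-x}$. If $M\ge0$ is permutation invariant and supported on $\{L\le x\}$, then $M\le c_ne^x\operatorname{Tr}(M)\,\gamma^{\otimes n}$.*

*(b) In the state $\rho^{\otimes n}$, $\Pr[|\xi|>u]\le e^{-u}$ for $u\ge\ln c_n$. Moreover, $L$ is distributed as $\xi$ plus a sum of $n$ bounded i.i.d. variables of mean $D$ and variance $V$.*

*Proof.* Part (a) follows from $\gamma^{\otimes n}=e^{-L}\omega_n$ and $M\le c_n\operatorname{Tr}(M)\omega_n$. The tail bound in (b) follows from $\xi\ge-\ln c_n$ and $\mathbb Ee^\xi\le1$.

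For the last claim, measure $\omega_n$ and $\rho^{\otimes n}$, which leaves the state unchanged, and then measure $\gamma^{\otimes n}$. The log-ratio of the last two outcomes is the Nussbaum–Szkoła log-likelihood [12], which is such an i.i.d. sum. ∎

Consequently $L$ obeys the central limit theorem, and

$$\Big\|\Big(L-nD-\sum_jX^{(j)}\Big)\psi^{\otimes n}\Big\|=O(\ln n). \tag{4}$$

Let $L_1$ act on $n_1=n$ inputs and $L_2$ on $n_2=m$ outputs, with $m/n\to R_\infty$. The classical moderate deviation theorem, as stated in Ref. [4], gives for $x\ge0$

$$\Pr[\pm(L_i-n_iD_i)>xnt_n]=\exp\Big[-\Big(\frac{x^2}{2v_i}+o(1)\Big)nt_n^2\Big]. \tag{5}$$

We also use Bernstein's inequality in the following form. For bounded centred i.i.d. variables $Z_j$ of variance less than $v$, we have $\Pr[N^{-1/2}\sum_{j\le N}Z_j>u]\le e^{-u^2/2v}$ whenever $u\ge0$ and $u/\sqrt N$ is small enough.

### B. Gibbs preservation as an ordering

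Up to polynomial factors, a channel preserves the Gibbs state when it does not increase $L$, and conversely. This fact takes the place of majorisation.

**Lemma 6.** *(a) Let $\mathcal E$ satisfy the first condition in (1) and begin with a uniformly random permutation. Its Stinespring isometry $U$ obeys*

$$\|\{L_2>y\}U\{L_1\le x\}\|^2\le c_ne^{x-y}.$$

*(b) Let a contraction $K:S_1^n\to S_2^mE$ map each eigenspace $\{L_1=x\}$ into $\{L_2\le x+h\}$. Let $\mathcal K$ be $\operatorname{Tr}_EK(\cdot)K^\dagger$ followed by a uniformly random permutation. Then $\mathcal K(\gamma_1^{\otimes n})\le c_me^h\gamma_2^{\otimes m}$.*

*(c) Let $\mathcal K$ be completely positive and trace non-increasing, with $\mathcal K(\gamma_1^{\otimes n})\le\gamma_2^{\otimes m}$. Then some Gibbs-preserving channel attains at least the fidelity of $\mathcal K$.*

*Proof.* (a) Put $P=\{L_1\le x\}$ and $M=P\mathcal E^\dagger(\{L_2>y\})P$. The maximally mixed state on the top eigenspace of $M$ is permutation invariant. Therefore

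$$\|M\|\le c_n\operatorname{Tr}\omega_nM\le c_ne^x\operatorname{Tr}\gamma_2^{\otimes m}\{L_2>y\}\le c_ne^{x-y}.$$

(b) The operator $\mathcal K(\gamma_1^{\otimes n}\{L_1=x\})$ is permutation invariant and supported on $\{L_2\le x+h\}$. Its trace is at most $e^{-x}\operatorname{Tr}\omega_n\{L_1=x\}$. Apply Lemma 5(a) and sum over $x$.

(c) This is a standard completion (compare Ref. [14]). On the missing outcome $1-\mathcal K^\dagger(1)$, prepare the state proportional to $\gamma_2^{\otimes m}-\mathcal K(\gamma_1^{\otimes n})$. Adding a positive operator to the output cannot decrease the fidelity. ∎

### C. A channel that correlates the fluctuations

On $k$ inputs and $l$ outputs, define $\hat X_1=(kV_1)^{-1/2}\sum_jX_1^{(j)}$ and $\hat X_2=(lV_2)^{-1/2}\sum_jX_2^{(j)}$.

**Lemma 7 (Block channel).** *Let $l=l(k)\to\infty$. There are isometries $U_k:S_1^k\to S_2^lE_k$, with $E_k$ finite-dimensional, such that $\operatorname{Tr}_{E_k}U_k\rho_1^{\otimes k}U_k^\dagger=\rho_2^{\otimes l}$ exactly and*

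$$\langle U_k\hat X_1\psi_1^{\otimes k},\,\hat X_2U_k\psi_1^{\otimes k}\rangle\to\kappa .$$

The proof is in the Appendix. Exactness allows us to use many blocks without accumulating error.

### D. A coherent filter

Classically one would now discard the event in which the likelihood rises too much. Here the input and output likelihoods need not commute, so no such event exists. The next lemma provides a substitute. Its cost $w$ is a mean-square error in Ozawa's sense, and minimising such a cost over channels is in the spirit of quantum optimal transport [15].

**Lemma 8 (Filter).** *Let $\eta>0$ be smaller than a suitable absolute constant. Let $U:S\to S'E$ be an isometry between finite-dimensional spaces and $\psi$ a unit vector on $S\bar S$. Let $A$ on $S$ and $B$ on $S'$ be observables with mean zero in $\psi$ and $U\psi$, respectively. Assume*

$$\|A\psi\|^2\le1/\eta,\qquad|\operatorname{Im}\langle UA\psi,BU\psi\rangle|\le\eta^2/256 .$$

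*Put $w=\|(BU-UA)\psi\|^2$, and on $N$ copies write $\mathsf A=N^{-1/2}\sum_jA^{(j)}$, and similarly for other observables.*

*If $\tau\ge\eta^{-1/2}$ and $\tau/\sqrt N$ is small enough, depending on $U,A,B,\eta$, then there is a contraction $K$ that maps each $\{\mathsf A=a\}$ into $\{\mathsf B\le a+(\sqrt{2w}+4\eta)\tau\}$ and satisfies*

$$\operatorname{Re}\langle(U\psi)^{\otimes N},K\psi^{\otimes N}\rangle\ge1-2e^{-\tau^2}.$$

*Proof.* Since $1/\eta\le\tau^2$ and $\tau$ is large, fixed polynomials in $\tau$ and $1/\eta$ are at most $e^{\tau^2}$. We use this without further comment.

**Step 1: a smooth cut.** Let $A'=UAU^\dagger$, $Z=B-A'$ and $\Psi=U\psi$. In the state $\Psi$, the observable $Z$ has mean zero and variance $w$. Let $\varphi$ be the centred Gaussian density with standard deviation $\delta=\eta/8$. With $z=(\sqrt{2w}+2\eta)\tau$, define the contraction

$$K_0=\int_{-\infty}^z\varphi(\mathsf Z-y)\,dy\;U^{\otimes N}.$$

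Bernstein's inequality gives

$$\langle\Psi^{\otimes N},K_0\psi^{\otimes N}\rangle\ge1-\Pr[\mathsf Z>z-\eta\tau]-e^{-32\tau^2}\ge1-e^{-\tau^2}-e^{-32\tau^2}. \tag{6}$$

**Step 2: the cut respects the ordering on the input state.** We claim that for every real $x$,

$$\big\|\{\mathsf B>x+z+\eta\tau\}K_0\,\varphi(\mathsf A-x)\psi^{\otimes N}\big\|\le e^{-7\tau^2}. \tag{7}$$

Consider the single-copy function

$$f(\lambda,r,s)=\|e^{\lambda B}e^{(ir-\lambda)Z}e^{(is-\lambda)A'}\Psi\|^2 .$$

It satisfies $f(0,r,s)=1$ and

$$\partial_\lambda f(0,r,s)=2\langle e^{isA'}\Psi,(e^{-irZ}A'e^{irZ}-A')e^{isA'}\Psi\rangle .$$

So at the origin $\partial_\lambda f=\partial_s\partial_\lambda f=0$ and $|\partial_r\partial_\lambda f|=4|\operatorname{Im}\langle A'\Psi,B\Psi\rangle|\le\delta^2$. Also $\partial_\lambda^2f=0$ there, because $B=Z+A'$ and the second-order Baker–Campbell–Hausdorff term is anti-Hermitian. All third derivatives are bounded for $0\le\lambda\le1$, uniformly in real $r,s$. Expanding $\partial_\lambda f$ to first order and integrating in $\lambda$ gives, on this range,

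$$f\le1+\delta^2\lambda|r|+C\lambda(\lambda^2+r^2+s^2).$$

Fix $\lambda=\eta\tau/4\delta^2$. For small $\tau/\sqrt N$ it follows that

$$f\Big(\tfrac{\lambda}{\sqrt N},\tfrac r{\sqrt N},\tfrac s{\sqrt N}\Big)^{N/2}\le\exp\big[\delta^2\lambda^2+\delta^2(r^2+s^2)/4\big].$$

Insert the representation $\varphi(u)=\frac1{2\pi}\int e^{\delta^2(ir-\lambda)^2/2}e^{(ir-\lambda)u}\,dr$ for both Gaussians below. The triangle inequality yields

$$\|e^{\lambda\mathsf B}\varphi(\mathsf Z-y)\varphi(\mathsf A'-x)\Psi^{\otimes N}\|\le\frac{e^{\lambda(x+y)+2\delta^2\lambda^2}}{\pi\delta^2}.$$

Now integrate over $y\le z$ and use $\|\{\mathsf B>b\}e^{-\lambda\mathsf B}\|\le e^{-\lambda b}$. The left side of (7) is at most

$$\frac{e^{-\lambda\eta\tau+2\delta^2\lambda^2}}{\pi\delta^2\lambda}=\frac{4e^{-8\tau^2}}{\pi\eta\tau},$$

which proves the claim.

**Step 3: from one state to all states.** Define

$$g_x=\varphi(\mathsf A-x)^{1/2},\qquad M_x=\{\mathsf B>x+z+\eta\tau\}K_0g_x,\qquad Q_x=\{|M_x|\le e^{-3\tau^2}\}.$$

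By (7), $\|(1-Q_x)g_x\psi^{\otimes N}\|\le e^{-4\tau^2}$. Since $\int g_x^2\,dx=1$, the operator $G=\int_{|x|\le4\tau^2}g_xQ_xg_x\,dx$ satisfies $0\le G\le1$. Moreover,

$$\|(1-G)\psi^{\otimes N}\|^2\le\langle1-G\rangle\le8\tau^2e^{-8\tau^2}+\Pr\big[|\mathsf A|>3\tau/\sqrt\eta\big]+2e^{-32\tau^2}\le e^{-3\tau^2}. \tag{8}$$

Set

$$K_1=\int_{|x|\le4\tau^2}\{\mathsf B\le x+z+\eta\tau\}K_0g_xQ_xg_x\{\mathsf A\ge x-\eta\tau\}\,dx .$$

This operator maps $\{\mathsf A=a\}$ into $\{\mathsf B\le a+z+2\eta\tau\}$, as required. We have $\|M_xQ_x\|\le e^{-3\tau^2}$, $\|g_x\|\le2\tau$ and $\|g_x\{\mathsf A<x-\eta\tau\}\|\le2\tau e^{-16\tau^2}$. Together these give $\|K_1-K_0G\|\le e^{-2\tau^2}$. Hence $K=K_1/(1+e^{-2\tau^2})$ is a contraction, and (6) and (8) give the stated overlap. ∎

## V. Proofs of the main theorems

### A. Achievability

Let $W=v_1+v_2-2\kappa\sqrt{v_1v_2}$. One proposition covers both moderate and constant errors.

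**Proposition 9.** *Let $\eta>0$ be sufficiently small and $\eta^{-1/2}\le\tau_n=o(\sqrt n)$. For all large $n$,*

$$R_n(6e^{-\tau_n^2})\ge R_\infty-\frac{\sqrt{2W}+10\eta}{D_2}\,\frac{\tau_n}{\sqrt n}.$$

Taking $\tau_n^2=nt_n^2+\ln6$ and then $\eta\to0$ proves the lower bound in Theorem 1. Condition (ii) of Theorem 3 says that $\nu=\kappa=1$, so $W=0$. In that case the choice $\tau_n=\eta^{-1/2}$ gives error $6e^{-1/\eta}$ at a loss of $10\sqrt{\eta/n}/D_2$. Letting $\eta\to0$ proves (ii)⇒(i).

*Proof.* **Choice of the block.** Let $l=\lceil R_\infty k\rceil-1$ and take $U=U_k$ from Lemma 7. Let $A$ and $B$ be the likelihood observables on $k$ inputs and on $l$ outputs, each centred and divided by $\sqrt k$. By (4) and Lemma 7, with $\psi=\psi_1^{\otimes k}$,

$$\|A\psi\|^2\to v_1,\qquad\|BU\psi\|^2\to v_2,\qquad\langle UA\psi,BU\psi\rangle\to\kappa\sqrt{v_1v_2}.$$

Fix $k$ so large that Lemma 8 applies and $\sqrt{2w}\le\sqrt{2W}+\eta$. We also require that $2V_2$ and the variances of $\xi$ on both blocks, which are $O(\ln^2k)$, are less than $k\eta^2/32$. Put $N=\lfloor n/k\rfloor$ and $\tau=\tau_n$, and let $K$ be the contraction from Lemma 8.

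**Action on the Gibbs state.** Regard each block as a single system, and let $\tilde L_i$ and $\tilde\xi_i$ be the observables of Sec. IV A for $N$ such systems. Define $Y_1,Y_2$ by

$$\tilde L_1=NkD_1+\sqrt{Nk}\,(\mathsf A+Y_1),\qquad\tilde L_2=NlD_2+\sqrt{Nk}\,(\mathsf B+Y_2).$$

Then $Y_1$ commutes with $\mathsf A$, and $Y_2$ commutes with $\mathsf B$. On the support of the state, $\sqrt{Nk}\,Y_i$ equals $\tilde\xi_i$ minus the centred sum of the block observables $\xi$. By Lemma 5(b) and Bernstein's inequality, the projector $\Pi_i=\{|Y_i|\le\eta\tau\}$ fails with probability at most $3e^{-4\tau^2}$.

The contraction $\Pi_2K\Pi_1$ satisfies the hypothesis of Lemma 6(b) for $\tilde L_1,\tilde L_2$, with

$$h=NlD_2-NkD_1+\sqrt{Nk}\,(\sqrt{2w}+6\eta)\tau .$$

By Uhlmann's theorem, the associated map produces $\rho_2^{\otimes Nl}$ with root fidelity at least $1-2e^{-\tau^2}-4e^{-2\tau^2}$.

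**The remaining copies.** Put $m=\lfloor(nD_1-(\sqrt{2W}+9\eta)\tau\sqrt n)/D_2\rfloor$ and $m'=m-Nl$. Then $m'/n\to R_\infty-l/k\in(0,1/k]$. Discard the unused inputs and append $Q\rho_2^{\otimes m'}Q$, where $Q=\{L_2\le m'D_2+\eta\tau\sqrt n\}$ on $m'$ copies. This factor has root fidelity $\operatorname{Tr}Q\rho_2^{\otimes m'}\ge1-2e^{-4\tau^2}$.

By Lemmas 5(a) and 6(b), the combined map $\mathcal K$ satisfies

$$\mathcal K(\gamma_1^{\otimes n})\le\exp\big[mD_2-nD_1+(\sqrt{2W}+8\eta)\tau\sqrt n+O(\ln n)\big]\gamma_2^{\otimes m}\le\gamma_2^{\otimes m}$$

for large $n$. Its root fidelity is at least $1-3e^{-\tau^2}$. Lemma 6(c) completes the proof. ∎

### B. Optimality in Theorems 1 and 2

Suppose that (1) holds with error $\epsilon_n=e^{-nt_n^2}$ and $mD_2=nD_1-\mu nt_n+O(1)$, for infinitely many $n$. We bound $\mu$ from below.

Precede the channel by a random permutation, let $U$ be its isometry, and write $\psi=\psi_1^{\otimes n}$. By Uhlmann's theorem, some purification $\Psi$ of $\varrho=\rho_2^{\otimes m}$ satisfies $\|U\psi-\Psi\|^2\le2\epsilon_n$. For real $\alpha$ and small $\eta>0$, let

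$$P=\{L_1\le nD_1+\alpha nt_n\},\qquad Q=\{L_2\le nD_1+(\alpha+\eta)nt_n\}.$$

The threshold of $Q$ is $mD_2+\beta nt_n+O(1)$, where $\beta=\alpha+\mu+\eta$. By Lemma 6(a), $\theta=\|Q^\perp UP\|$ is $o(e^{-Cnt_n^2})$ for every $C$.

**Arbitrary states.** The triangle inequality gives

$$\|Q^\perp\Psi\|\le\|P^\perp\psi\|+\theta+\sqrt{2\epsilon_n},\qquad\|P\psi\|\le\|Q\Psi\|+\theta+\sqrt{2\epsilon_n}.$$

For $\alpha=\sqrt{2v_1}+\eta$, the first inequality and (5) force $\beta\ge\sqrt{2v_2}$. For $\alpha=-\sqrt{2v_1}+\eta$, the second forces $\beta\ge-\sqrt{2v_2}$. Letting $\eta\to0$ gives $\mu\ge|\sqrt{2v_1}-\sqrt{2v_2}|$. This completes Theorem 1, and with it the last claim of Theorem 3.

**Incoherent input and pure target.** Now $P$ commutes with $\rho_1^{\otimes n}$, so $\epsilon_n\ge\|(1-\varrho)UP\psi\|^2$. Since $\varrho$ has rank one,

$$\|\varrho UP\psi\|\le(\|\varrho Q\|+\theta)\|P\psi\|,\qquad\|\varrho Q\|=\|Q\Psi\|.$$

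Hence $\epsilon_n\ge\|P\psi\|^2(\|Q^\perp\Psi\|^2-3\theta)$. Choose $\alpha=-\mu v_1/(v_1+v_2)$, apply (5), and let $\eta\to0$. This gives $\mu^2\ge2(v_1+v_2)$, which proves Theorem 2(a).

**Incoherent input and arbitrary target.** Take $\alpha=-\sqrt{2v_1}+\eta$, so that $\|P\psi\|^2/\epsilon_n\to\infty$. Because $P$ commutes with the input, $P\psi=\bar P\psi$ for a projector $\bar P$ on the reference. It follows that both $\|\bar P\Psi\|$ and $\|\bar PQ\Psi\|$ equal $(1+o(1))\|P\psi\|$.

The output marginal of $\bar P\Psi$ is $\sqrt\varrho M\sqrt\varrho$ for some $0\le M\le1$. With $\Lambda=\operatorname{Tr}(\sqrt\varrho\,Q)^2$, the Cauchy–Schwarz inequality gives

$$\|\bar PQ\Psi\|^4=(\operatorname{Tr}\sqrt\varrho M\sqrt\varrho Q)^2\le\Lambda\operatorname{Tr}\varrho M=\Lambda\|\bar P\Psi\|^2 .$$

So $\Lambda\ge\epsilon_n$ eventually.

To bound $\Lambda$ from above, let $y$ be the threshold of $Q$ and $0<\lambda<1/2$. We use $Q\le e^{\lambda(y-L_2)}$ and $\omega_m^{-\lambda}\varrho^{1/2}\le c_m^\lambda\varrho^{1/2-\lambda}$ to obtain

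$$\Lambda\le c_m^{2\lambda}e^{2\lambda y}\big[\operatorname{Tr}(\rho_2^{1/2-\lambda}\gamma_2^\lambda)^2\big]^m .$$

The logarithm of the bracket is $-2\lambda D_2+\lambda^2(2V_2-J_2)+O(\lambda^3)$. If $\beta<0$, the choice $\lambda=|\beta|t_n/(2v_2-R_\infty J_2)$ shows that $\Lambda\ge\epsilon_n$ requires $\beta^2\le2v_2-R_\infty J_2$. Letting $\eta\to0$ proves Theorem 2(b). ∎

### C. Necessity of the resonance condition

Assume (i). A diagonal argument gives channels with vanishing error and $m=nR_\infty+o(\sqrt n)$. Take $U$ and $\psi$ as in Sec. V B, and put $A=(L_1-nD_1)/\sqrt n$ and $B=(L_2-mD_2)/\sqrt n$. By Lemma 6(a) and the central limit theorem, for every $x$ and every $\eta>0$,

$$\|U\{A\le x\}\psi-\{B\le x+\eta\}U\psi\|^2\to\Phi\Big(\frac{x+\eta}{\sqrt{v_2}}\Big)-\Phi\Big(\frac x{\sqrt{v_1}}\Big).$$

Here $\Phi$ is the standard normal distribution function. The limit is non-negative for all $x$ and $\eta$ only if $v_1=v_2$.

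Letting $\eta\to0$ now shows that the norm with $\eta=0$ tends to zero. Let $f_M$ clip its argument to $[-M,M]$. Integrating over $|x|\le M$ and applying $U^\dagger$ gives

$$\big\|\big(f_M(A)-\mathcal E^\dagger(f_M(B))\big)\psi\big\|\to0. \tag{9}$$

Below, $o(1)$ refers to the limit $n\to\infty$ followed by $M\to\infty$. In this limit, clipping changes an asymptotically normal observable with convergent second moment by $o(1)$ in mean square.

By (2), $C_s(\rho_1^{\otimes n},n^{-1/2}\sum_jX_1^{(j)})=C_s(\rho_1,X_1)$. Combining this with (4) and (9),

$$C_s(\rho_1,X_1)=C_s\big(\rho_1^{\otimes n},\mathcal E^\dagger(f_M(B))\big)+o(1).$$

Let $X_2=Y_0+Y_1$ be optimal in (2). Both parts have mean zero. Put $\hat Y_i=n^{-1/2}\sum_{j\le m}Y_i^{(j)}$. Obtain $b_0$ by clipping the real and imaginary parts of $\hat Y_0$, and set $b_1=f_M(B)-b_0$. The Kadison–Schwarz inequality gives

$$C_s\big(\rho_1^{\otimes n},\mathcal E^\dagger(f_M(B))\big)\le\operatorname{Tr}\mathcal E(\rho_1^{\otimes n})\Big[\frac{b_0^\dagger b_0}{1-s}+\frac{b_1b_1^\dagger}s\Big].$$

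Since $\|b_i\|\le3M$, we may replace $\mathcal E(\rho_1^{\otimes n})$ by $\rho_2^{\otimes m}$ at a cost $o(1)$. By (4) we may then replace $b_i$ by $\hat Y_i$. Therefore $C_s(\rho_1,X_1)\le R_\infty C_s(\rho_2,X_2)$. Together with $v_1=v_2$, this is (ii). ∎

### D. The converse regime

Let $mD_2=nD_1+\mu nt_n+O(1)$ with $\mu>0$.

**Achievability.** Put $x=nD_1+\frac{v_1}{v_1+v_2}\mu nt_n$ and $y=x-\eta nt_n$. Test whether $L_1>x$. On success, prepare the normalised restriction of $\rho_2^{\otimes m}$ to $\{L_2\le y\}$. By Lemma 5(a), Lemma 6(c) applies to this map for large $n$. Its fidelity is $\Pr[L_1>x]\Pr[L_2\le y]$. By (5), this exceeds $e^{-nt_n^2}$ if $\mu^2<2(v_1+v_2)$ and $\eta$ is small.

**Optimality.** Write $\sqrt F=|\langle\Psi,U\psi\rangle|$. Cut the spectrum of $L_1$ at the points $x_j=nD_1+j\eta nt_n$, for $0\le j\le\lceil\mu/\eta\rceil$. For the bin $P_j$ with upper end $x_j$, Lemma 6(a) gives

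$$|\langle\Psi,UP_j\psi\rangle|\le\|\{L_2\le x_j+\eta nt_n\}\Psi\|\,\|P_j\psi\|+\sqrt{c_n}\,e^{-\eta nt_n/2}.$$

The top bin contributes at most $\Pr[L_1>nD_1+\mu nt_n]^{1/2}$. The number of bins is fixed, and $a^2/v_1+b^2/v_2\ge(a+b)^2/(v_1+v_2)$. So for $2\eta<\mu$, Eq. (5) yields

$$F\le\exp\Big[-\Big(\frac{(\mu-2\eta)^2}{2(v_1+v_2)}-o(1)\Big)nt_n^2\Big].$$

Letting $\eta\to0$ proves Theorem 4. ∎

## VI. Outlook

We have extended the moderate deviation analysis of thermodynamic interconversion to coherent targets. The resonance condition and the converse regime are settled for all states with non-zero variance. The coefficient in the direct regime is settled when $\kappa=1$, and for incoherent inputs with pure targets.

For the remaining pairs our bounds do not meet, and we do not claim that the lower bound is optimal. In particular, we know that $R_n(e^{-nt_n^2})\simeq R_\infty$ forces $\kappa=1$ only when the input is incoherent. The coefficients for trace distance are also open for coherent targets.

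Our channels need not be thermal operations. The inequalities in Theorem 3 are nevertheless of the same kind as those that limit thermal operations at first order [7, 8]. It would be interesting to know whether the filter can be made time-translation covariant when the input has coherence to spare.

## Appendix: Proof of Lemma 7

We construct a linear map between fluctuations, realise it on bosonic modes, transfer it to finitely many copies, and make the output exact. The first two steps are close in spirit to the conversion of Gaussian shift models in Ref. [11].

**Step 1: a linear map.** We use Ameur's theorem [16]. Suppose two finite-dimensional spaces each carry two Hilbert norms, and define

$$\mathrm K(t,y)=\min_{y=y_0+y_1}\big(\|y_0\|_0^2+t\|y_1\|_1^2\big).$$

If $\mathrm K(t,y)\le\mathrm K(t,x)$ for all $t>0$, then $y=Tx$ for a linear map $T$ that is contractive in both norms.

Let $Y_*$ attain $\kappa$. Giving its entries the phases of those of $X_1$ preserves the constraints and makes $\operatorname{Tr}\rho_1X_1Y_*=\kappa\sqrt{V_1}$ real.

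Consider matrices modulo their block on $\ker\rho_i$, with $q(Y)=\operatorname{Tr}\rho_iY^\dagger Y$ and $\bar q(Y)=q(Y^\dagger)$. For $0<\theta<1$, the forms $q+\theta\bar q$ and $\bar q+\theta q$ are squared Hilbert norms. Put $\alpha=1-s+s\theta$ and $\beta=s+(1-s)\theta$. For these norms, the weight of $|Y_{ab}|^2$ in the analogue of (2) is

$$\frac{(p_a+\theta p_b)(p_b+\theta p_a)}{\alpha p_a+\beta p_b}=\frac\theta\alpha p_a+\frac\theta\beta p_b+\Big[1+\theta^2-\theta\Big(\frac\alpha\beta+\frac\beta\alpha\Big)\Big]\frac{p_ap_b}{\alpha p_a+\beta p_b}.$$

The bracket is non-negative because $\theta\le\alpha/\beta\le1/\theta$. The constraints on $Y_*$ therefore imply Ameur's hypothesis.

A limit point as $\theta\to0$ gives a map $T$ that is contractive for $q$ and $\bar q$, with $T(X_2/\sqrt{V_2})=Y_*$. Averaging $T$ with $Y\mapsto T(Y^\dagger)^\dagger$ makes it preserve Hermiticity.

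Let $H_i=\psi_i^\perp\subset S_i\bar S_i$ and $x_i=X_i\psi_i/\sqrt{V_i}$. Let $\mathcal A_i\subset H_i$ be the real subspace of vectors $Y\psi_i$, with $Y$ a centred observable on $S_i$. Its complement $\mathcal A_i'$ in $H_i$ for the symplectic form $\operatorname{Im}\langle\cdot,\cdot\rangle$ is the corresponding subspace for $\bar S_i$. Indeed, viewing vectors as matrices, $f\in\mathcal A_i'$ means that $f\psi_i^\dagger$ is Hermitian, which forces $f=\psi_ib$ with $b$ Hermitian.

Sending $Y\psi_2$ to the projection of $T(Y)\psi_1$ onto $H_1$ defines a contraction $t:H_2\to H_1$ with

$$t\mathcal A_2\subset\mathcal A_1,\qquad\langle x_1,tx_2\rangle=\kappa .$$

**Step 2: bosonic modes.** Replace $t$ by $(1-\theta)t$, where $\theta$ will tend to zero in Step 3. Choose a unitary $u$ on $H=H_1\oplus H_2$ with $uf=tf\oplus(1-t^\dagger t)^{1/2}f$ for $f\in H_2$.

Consider the real-linear map on $\mathcal A_1'\oplus\mathcal A_2$ that is the identity on $\mathcal A_1'$ and equals $u$ on $\mathcal A_2$. It is injective because $\|t\|<1$. It preserves the symplectic form because $t\mathcal A_2\subset\mathcal A_1$. By Witt's theorem it extends to a symplectic automorphism $\Sigma$ of $H$.

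Let $\mathcal W(f)$ be the Weyl operators on the Fock space over $H$, with vacuum $\Omega$. The Stone–von Neumann theorem gives a unitary $\mathsf U$ with $\mathsf U^\dagger\mathcal W(f)\mathsf U=\mathcal W(\Sigma f)$. Put $\mathsf U'=\mathsf U\Gamma(u)$, where $\Gamma$ denotes second quantisation. Then $\mathsf U$ commutes with $\mathcal W(\mathcal A_1')$, and $\mathsf U'$ commutes with $\mathcal W(\mathcal A_2)$. Treating $x_i$ as one-particle vectors,

$$\langle\mathsf U\Omega,\mathsf U'\Omega\rangle=1,\qquad\langle\mathsf Ux_1,\mathsf U'x_2\rangle=(1-\theta)\kappa. \tag{10}$$

By Araki's duality [17], the commutant of the Weyl operators of a real subspace is generated by those of its symplectic complement. So $\mathsf U$ lies in the von Neumann algebra of $\mathcal A_1\oplus H_2$, and $\mathsf U'$ lies in that of $H_1\oplus\mathcal A_2'$. By Kaplansky's density theorem, each is a strong limit of unitaries $e^{ih}$, where $h$ is a Hermitian finite combination of Weyl operators from the respective subspace.

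**Step 3: finitely many copies.** Let $\Omega_k=\psi_1^{\otimes k}\otimes\psi_2^{\otimes l}$. For $f=f_1\oplus f_2$, choose centred observables $Y_i$ on $S_i\bar S_i$ with $Y_i\psi_i=f_i$. In the terms approximating $\mathsf U$, choose $Y_1$ on $S_1$ alone. In those approximating $\mathsf U'$, choose $Y_2$ on $\bar S_2$ alone. Put

$$\mathcal W_k(f)=\exp\Big(\frac i{\sqrt k}\sum_jY_1^{(j)}+\frac i{\sqrt l}\sum_jY_2^{(j)}\Big).$$

A second-order expansion on each site gives the quantum central limit theorem [18]:

$$\Big\langle\Omega_k,\prod_a\mathcal W_k(f^a)\,\Omega_k\Big\rangle\to\exp\Big[-\frac12\sum_a\|f^a\|^2-\sum_{a<b}\langle f^a,f^b\rangle\Big].$$

The right-hand side is the corresponding vacuum expectation.

Replace $\mathcal W$ by $\mathcal W_k$ in each $h$. The resulting operators are bounded uniformly in $k$, so the convergence extends to $e^{ih}$ by its power series. It also extends to the vectors $\hat X_i\Omega_k$. Their fourth moments are bounded, so they are uniformly approximated by difference quotients of $\mathcal W_k(sx_i)\Omega_k$ at $s=0$.

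A diagonal argument now gives unitaries $\mathsf U_k$, acting trivially on $\bar S_1^k$, and $\mathsf U_k'$, acting trivially on $S_2^l$, that reproduce (10) with $\theta=0$ in the limit. Define the isometry $U_0\phi=\mathsf U_k(\phi\otimes\psi_2^{\otimes l})$, and put $\psi=\psi_1^{\otimes k}$ and $\Psi=\mathsf U_k'\Omega_k$. Then $\Psi$ purifies $\varrho=\rho_2^{\otimes l}$, and

$$\|U_0\psi-\Psi\|\to0,\qquad\langle U_0\hat X_1\psi,\hat X_2\Psi\rangle\to\kappa. \tag{11}$$

**Step 4: exactness.** Let $\Pi_1$ and $\Pi_2$ be the support projectors of $\rho_1^{\otimes k}$ and $\varrho$. We need the following fact about uniformly bounded operators $M=M\Pi_1$ on $S_1^k$:

$$M\psi\to0\quad\Longrightarrow\quad M\hat X_1\psi\to0. \tag{12}$$

To prove it, write $\Pi_1\hat X_1\psi=\hat X'\psi$, where $\hat X'$ is a normalised sum of centred operators on the reference. Then $\|M\hat X'\psi\|^2\le\|M^\dagger M\psi\|\,\|\hat X'^\dagger\hat X'\psi\|$, and the last factor is bounded. The same fact holds on the output.

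We first correct the support. Let $\varepsilon=\|\Pi_2^\perp U_0\psi\|$, which tends to zero, and let $Q=\{|\Pi_2^\perp U_0\Pi_1|>\sqrt\varepsilon\}$. Then $Q\le\Pi_1$ and $\|Q\psi\|\le\sqrt\varepsilon$. The contraction

$$K_1=\frac{U_0(1-Q)-\Pi_2^\perp U_0(\Pi_1-Q)}{1+\sqrt\varepsilon}$$

satisfies $\Pi_2^\perp K_1\Pi_1=0$. By (12), it can replace $U_0$ in (11).

Next we apply the filter of Datta and Renner [19]. Put $\tilde\varrho=\operatorname{Tr}_EK_1\rho_1^{\otimes k}K_1^\dagger$ and $\Delta=(\tilde\varrho-\varrho)_+$. Define $G=\varrho^{1/2}(\varrho+\Delta)^{-1/2}+\Pi_2^\perp$, with the inverse taken on $\Pi_2$. This is a contraction with $G\tilde\varrho G^\dagger\le\varrho$, and

$$\operatorname{Tr}\varrho(1-\operatorname{Re}G)\le\operatorname{Tr}(\varrho+\Delta)(1-\operatorname{Re}G)\le\operatorname{Tr}\Delta\to0 .$$

So $(1-G)\Psi$ and $(1-G^\dagger)\Psi$ tend to zero. By (12), so does $(1-G^\dagger)\hat X_2\Psi$. Hence $K=GK_1$ also satisfies (11).

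Finally, enlarge the environment by a direct sum and define

$$U_k\phi=K\phi\oplus\big(\sqrt{1-K^\dagger K}\,\phi\otimes\chi\big),$$

where $\chi$ purifies the output state proportional to $\varrho-G\tilde\varrho G^\dagger$, and is arbitrary if that operator vanishes. This isometry produces $\varrho$ exactly and satisfies (11). Both $U_k\psi$ and $\Psi$ purify $\varrho$, so

$$\|\hat X_2(U_k\psi-\Psi)\|^2\le2\|U_k\psi-\Psi\|\,\|\hat X_2^2\Psi\|\to0 .$$

We may therefore replace $\Psi$ by $U_k\psi$ in the second limit of (11). ∎
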